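\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\cut}{\operatorname{Cut}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\sk}{\mathfrak{s}_{\kappa}}

\title[Volume distortion and twisted curvature bounds]{Volume distortion and displacement convexity for the one dimensional weighted Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sakurai's theorem that the Wylie--Yeroshkin lower bound on the $1$-weighted Ricci curvature is equivalent to a twisted convexity of entropies on the Wasserstein space. One integral identity along a geodesic shows that the curvature bound holds exactly when the volume distortion coefficient dominates the twisted coefficient. The passage between volume distortion and entropy then involves no curvature estimate in either direction.
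\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Sakurai \cite{S}, which describes a lower bound on the $1$-weighted Ricci curvature by means of optimal transport.

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\geq 2$ without boundary, $d$ is its distance, and $m:=e^{-f}\vol$ with $f\in C^{\infty}(M)$. For $N\neq n$, the \textit{$N$-weighted Ricci curvature} of $(M,d,m)$ is
\[
\ric^{N}_{f}:=\ric_{g}+\Hess f-\frac{df\otimes df}{N-n}.
\]
Lower bounds on it always refer to unit vectors.

The link between such bounds and entropy is well established when the bound is a constant $K$. Following the interpolation inequality of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}, the condition $\ric^{N}_{f}\geq K$ was characterized for $N\in[n,\infty]$ by von Renesse and Sturm \cite{RS}, Sturm \cite{St}, and Lott and Villani \cite{LV}. Ohta \cite{O2} treated $N<0$.

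For $N=1$, Wylie and Yeroshkin \cite{WY} were led by a projectively equivalent affine connection to the non-constant bound
\begin{equation}\label{eq:curv}
\ric^{1}_{f}\geq (n-1)\,\kappa\,e^{\frac{-4f}{n-1}},\qquad \kappa\in\mathbb{R},
\end{equation}
and they proved comparison theorems under it. Its characterization by entropies is due to Sakurai \cite{S}. Kuwae and Sakurai \cite{KS} later extended that result to other values of $N$ by the same method.

\subsection{Main result}

We use the definitions of \cite{S}. Let $(P_{2}(M),W_{2})$ be the $L^{2}$-Wasserstein space over $M$, and let $P^{ac}_{2}(M)$ consist of its elements that are absolutely continuous with respect to $m$. A continuous convex function $U:[0,\infty)\to\mathbb{R}$ with $U(0)=0$ belongs to the class $\mathcal{DC}$ if $\varphi_{U}(r):=r^{n}U(r^{-n})$ is convex on $(0,\infty)$. Its entropy at $\mu=\rho\,m$ is $U_{m}(\mu):=\int_{M}U(\rho)\,dm$. The function $H(r):=n\,r(1-r^{-1/n})$ lies in $\mathcal{DC}$ and gives the R\'enyi entropy.

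Let $\sk$ solve $\sk''+\kappa\,\sk=0$ with $\sk(0)=0$ and $\sk'(0)=1$. Let $C_{\kappa}$ be its first positive zero, with $C_{\kappa}:=\infty$ for $\kappa\leq 0$. For $t\in[0,1]$ put
\[
d_{f,t}(x,y):=\inf_{\gamma}\int_{0}^{t\,d(x,y)}e^{\frac{-2f(\gamma(\xi))}{n-1}}\,d\xi,\qquad d_{f}:=d_{f,1},
\]
where $\gamma$ runs over the unit speed minimal geodesics from $x$ to $y$. For $x\neq y$ and $t\in(0,1)$, the \textit{twisted coefficient} is
\[
\beta_{t}(x,y):=\left(\frac{\sk(d_{f,t}(x,y))}{t\,\sk(d_{f}(x,y))}\right)^{n-1}\quad\text{if } d_{f}(x,y)<C_{\kappa},
\]
and $\beta_{t}(x,y):=\infty$ otherwise. It is denoted by $\beta_{\kappa,f,t}$ in \cite{S}.

\begin{defn}\label{defn:twisted}
The space $(M,d,m)$ has \textit{$\kappa$-twisted curvature bound} if any $\mu_{0}=\rho_{0}\,m$ and $\mu_{1}=\rho_{1}\,m$ in $P^{ac}_{2}(M)$ with disjoint supports admit an optimal coupling $\pi$ and a minimal geodesic $(\mu_{t})_{t\in[0,1]}$ joining them such that
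\begin{align}\label{eq:twisted}
U_{m}(\mu_{t})\leq (1-t)&\int_{M\times M}U\left(\frac{\rho_{0}(x)}{\beta_{1-t}(y,x)}\right)\frac{\beta_{1-t}(y,x)}{\rho_{0}(x)}\,d\pi(x,y)\\
+\,t&\int_{M\times M}U\left(\frac{\rho_{1}(y)}{\beta_{t}(x,y)}\right)\frac{\beta_{t}(x,y)}{\rho_{1}(y)}\,d\pi(x,y)\notag
\end{align}
for all $U\in\mathcal{DC}$ and $t\in(0,1)$. If this is required only for $U=H$, the space has \textit{$\kappa$-relaxed twisted curvature bound}.
\end{defn}

As usual, (\ref{eq:twisted}) is asserted whenever its two sides are defined in $[-\infty,\infty]$. For $U=H$ they always are.

\begin{thm}[\cite{S}]\label{thm:main}
For each $\kappa\in\mathbb{R}$, these three conditions on $(M,d,m)$ are equivalent:
\begin{enumerate}
\item $\ric^{1}_{f}\geq (n-1)\kappa\,e^{\frac{-4f}{n-1}}$;
\item the $\kappa$-twisted curvature bound;
\item the $\kappa$-relaxed twisted curvature bound.
\end{enumerate}
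\end{thm}

The proofs in \cite{S} and \cite{KS} follow Sturm's argument for constant bounds. Besides the basic theory of optimal maps, they quote five results:
\begin{itemize}
\item a Riccati inequality for the part of the transport Jacobian transversal to the motion;
\item the concavity of the remaining part;
\item a two-point comparison theorem for differential inequalities;
\item a weighted diameter theorem;
\item a second order estimate for the volume of the set of midpoints of two small balls.
\end{itemize}
They also change the time parameter in the Riccati inequality, and expand the twisted coefficients and the weight to second order.

Our proof needs none of these. It imports only the basic theory of optimal maps (Theorem \ref{thm:OT}, also used in \cite{S}) and textbook facts on Jacobi fields. We compare $\beta_{t}$ with the \textit{volume distortion coefficient} $V_{t}$, the normalized Jacobian of the geodesic contraction towards a point. A single identity (Lemma \ref{lem:identity}) shows that (1) is equivalent to $V_{t}\geq\beta_{t}$. This is the only place where curvature is estimated, and it serves both directions. The inequality $V_{t}\geq\beta_{t}$ implies (2) by the arithmetic-geometric mean inequality. Conversely, (3) bounds $V_{t}$ from below once $\mu_{0}$ is shrunk to a point.

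The ingredients have the following sources. The coefficient $V_{t}$, Proposition \ref{prop:jacobian}, and the plan of combining them with a Bishop type comparison come from \cite{CMS}, where $f=0$; see also \cite[Chapter 14]{V} and \cite{BR} for versions with Jacobi matrices. The monotonicity behind Proposition \ref{prop:comparison}(i) is the volume element comparison of \cite[Subsection 4.1]{WY}, whose proof also uses the square of the model solution as an integrating factor. Our formula for that solution is the classical Liouville substitution. The converse adapts the observation of Ohta \cite{O1} and Sturm \cite{St} that, on an unweighted $n$-manifold, measure contraction with dimension parameter $n$ already detects the Ricci bound. The final integration in Proposition \ref{prop:forward} is the standard one, as in \cite{S}. Our contribution is to reduce both directions of Theorem \ref{thm:main} to one exact identity, and we prove all the steps just listed.

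\subsection{Organization}

Section \ref{sec:prelim} fixes notation for Jacobi fields and states the facts on optimal maps that we quote. Section \ref{sec:key} contains the two inequalities for $V_{t}$. Theorem \ref{thm:main} is deduced from them in Section \ref{sec:convexity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jacobi matrices and volume distortion}

Along a geodesic $\gamma$ we work in a parallel orthonormal frame. Let $R$ be the symmetric matrix of the curvature operator $R(\cdot,\gamma')\gamma'$. A \textit{Jacobi matrix} is a square matrix solution of $G''+RG=0$. Its Wronskian $G^{T}G'-(G')^{T}G$ has derivative zero. Hence, if $G(0)^{T}G'(0)$ is symmetric, then
\begin{equation}\label{eq:symmetric}
G'G^{-1}\ \text{is symmetric wherever $G$ is invertible.}
\end{equation}

Let $\Omega$ be the set of pairs $(x,y)$ such that $x\neq y$ and $y$ is outside the cut locus $\cut x$. This set is open and symmetric. For $(x,y)\in\Omega$ the minimal geodesic $\gamma_{xy}:[0,1]\to M$ from $x$ to $y$ is unique, has no conjugate points, and depends smoothly on $(x,y)$. In particular, $d_{f,t}$ is continuous on $\Omega$, and a Jacobi matrix along $\gamma_{xy}$ is determined by its values at $0$ and $1$. Let $P$ and $Q$ be the Jacobi matrices along $\gamma_{xy}$ with
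\[
P(0)=0,\quad P(1)=I,\qquad Q(0)=I,\quad Q(1)=0.
\]
Then $P(t)$ and $Q(t)$ are the differentials of $\gamma_{xy}(t)$ with respect to $y$ and $x$, and their determinants are positive for $t\in(0,1)$.

For $t\in(0,1)$ we define the continuous function $V_{t}:\Omega\to(0,\infty)$ by
\begin{equation}\label{eq:V}
t^{n}\,V_{t}(x,y):=e^{f(y)-f(\gamma_{xy}(t))}\det P(t).
\end{equation}
Thus $t^{n}V_{t}(x,\cdot)$ is the Jacobian with respect to $m$ of the injective map $y\mapsto\gamma_{xy}(t)$. Reversing the geodesic gives
\begin{equation}\label{eq:Vreverse}
(1-t)^{n}\,V_{1-t}(y,x)=e^{f(x)-f(\gamma_{xy}(t))}\det Q(t).
\end{equation}

\subsection{Optimal transport theory}

The next theorem collects the standard description of optimal maps. It involves no curvature assumption. See \cite{M}, \cite[Sections 4 and 5]{CMS} and, for non-compact supports, \cite{FG} and \cite[Chapters 8, 11 and 14]{V}. The same facts are recalled in \cite[Subsection 2.2]{S} and \cite[Subsection 2.1]{KS}.

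\begin{thm}\label{thm:OT}
Let $\mu_{0},\mu_{1}\in P^{ac}_{2}(M)$. Their optimal coupling $\pi$ and the minimal geodesic $(\mu_{t})_{t\in[0,1]}$ joining them are unique, and each $\mu_{t}$ has a density $\rho_{t}$ with respect to $m$. There is a function $\phi$, locally semi-convex on an open set of full $\mu_{0}$-measure, such that the maps $F_{t}(x):=\exp_{x}(t\nabla\phi(x))$ satisfy $\pi=(F_{0}\times F_{1})_{\#}\mu_{0}$ and $\mu_{t}=(F_{t})_{\#}\mu_{0}$. Moreover:
\begin{enumerate}
\item[(a)] For $\mu_{0}$-almost every $x$, the function $\phi$ is twice differentiable at $x$, the geodesic $t\mapsto F_{t}(x)$ is minimal on $[0,1]$, and $F_{1}(x)\notin\cut x$. The differential $(dF_{t})_{x}$ is the Jacobi matrix $G(t)$ along this geodesic with $G(0)=I$ and $G'(0)=\Hess\phi(x)$, and $\det G>0$ on $[0,1]$.
\item[(b)] For each $t\in[0,1]$ and $\mu_{0}$-almost every $x$,
\[
\rho_{0}(x)=\rho_{t}(F_{t}(x))\,e^{f(x)-f(F_{t}(x))}\det(dF_{t})_{x}.
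\]
\end{enumerate}
\end{thm}

\section{Key inequalities}\label{sec:key}

This section proves two propositions. The first concerns curvature but not transport. The second will be applied to transport, and assumes nothing about curvature.

\begin{prop}\label{prop:comparison}
Let $\kappa\in\mathbb{R}$.
\begin{enumerate}
\item[(i)] If \textup{(\ref{eq:curv})} holds, then $\beta_{t}\leq V_{t}$ on $\Omega$ for every $t\in(0,1)$. In particular, $\beta_{t}$ is finite on $\Omega$.
\item[(ii)] If \textup{(\ref{eq:curv})} fails, then $V_{1/2}(x,y)<\beta_{1/2}(x,y)<\infty$ for some $(x,y)\in\Omega$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:jacobian}
Let $(x,y)\in\Omega$. Let $G$ be a Jacobi matrix along $\gamma_{xy}$ such that $G(0)=I$, $G'(0)$ is symmetric, and $\det G>0$ on $[0,1]$. Put $J_{t}:=e^{f(x)-f(\gamma_{xy}(t))}\det G(t)$. Then for every $t\in(0,1)$,
\[
J_{t}^{\frac1n}\geq (1-t)\,\bigl(V_{1-t}(y,x)\,J_{0}\bigr)^{\frac1n}+t\,\bigl(V_{t}(x,y)\,J_{1}\bigr)^{\frac1n}.
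\]
\end{prop}

\subsection{A Riccati identity}

Fix $(x,y)\in\Omega$, put $\ell:=d(x,y)$, and let $\gamma:[0,\ell]\to M$ be the unit speed minimal geodesic from $x$ to $y$. In this subsection $R$ is restricted to the normal space of $\gamma$, so that all matrices have size $n-1$. Let $A$ be the Jacobi matrix with $A(0)=0$ and $A'(0)=I$. Then $\det A>0$ on $(0,\ell]$.

We compare $A$ with the scalar function $u$ defined by
\[
w(r):=e^{\frac{f(\gamma(r))}{n-1}},\qquad s(r):=\int_{0}^{r}w^{-2}\,d\xi,\qquad u(r):=w(r)\,\sk(s(r)).
\]
We have $u'=w'\,\sk(s)+w^{-1}\sk'(s)$. On differentiating again, the terms containing $\sk'$ cancel, and so
\begin{equation}\label{eq:model}
u''+k\,u=0,\qquad\text{where}\quad k:=\kappa\,w^{-4}-\frac{w''}{w}.
\end{equation}
Also $u(0)=0$ and $u'(0)>0$. Since $(n-1)\,w''/w=\Hess f(\gamma',\gamma')+df(\gamma')^{2}/(n-1)$, we find
\begin{equation}\label{eq:excess}
E:=\tr(R-kI)=\ric^{1}_{f}(\gamma')-(n-1)\,\kappa\,e^{\frac{-4f(\gamma)}{n-1}}.
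\end{equation}
Thus (\ref{eq:curv}) says exactly that $E\geq 0$ along all such geodesics. For $r\in(0,\ell]$ with $s(r)<C_{\kappa}$ we have $u(r)>0$, and we set
\[
h:=\log\frac{\det A}{u^{n-1}},\qquad B:=A'A^{-1}-\frac{u'}{u}\,I.
\]

\begin{lem}\label{lem:identity}
We have $B(r)=O(r)$ as $r\to0$. For every $r\in(0,\ell]$ with $s(r)<C_{\kappa}$,
\begin{equation}\label{eq:identity}
u(r)^{2}\,h'(r)=-\int_{0}^{r}u^{2}\,\bigl(|B|^{2}+E\bigr)\,d\xi,
\end{equation}
where $|B|$ is the Hilbert--Schmidt norm.
\end{lem}

\begin{proof}
The differential equations for $A$ and $u$ give $A''(0)=0$ and $u''(0)=0$. Hence $A'A^{-1}=r^{-1}I+O(r)$ and $u'/u=r^{-1}+O(r)$, so $B=O(r)$. They also give
\[
(A'A^{-1})'=-(A'A^{-1})^{2}-R,\qquad (u'/u)'=-(u'/u)^{2}-k.
\]
Subtracting, we get $B'=-B^{2}-2(u'/u)B-(R-kI)$, that is,
\[
(u^{2}B)'=-u^{2}\,(B^{2}+R-kI).
\]
Now $\tr B=h'$, and $\tr B^{2}=|B|^{2}$ by (\ref{eq:symmetric}). Take the trace and integrate from $0$.
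\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
The matrix $P(t)$ acts as $A(t\ell)A(\ell)^{-1}$ on normal vectors and as multiplication by $t$ on tangential ones. Moreover, $d_{f,t}(x,y)=s(t\ell)$ and $u^{n-1}=e^{f(\gamma)}\sk(s)^{n-1}$. Therefore, if $s(\ell)<C_{\kappa}$, then $\beta_{t}(x,y)$ is finite and (\ref{eq:V}) gives
\begin{equation}\label{eq:ratio}
\frac{V_{t}(x,y)}{\beta_{t}(x,y)}
=\frac{e^{-f(\gamma(t\ell))}\det A(t\ell)}{\sk(s(t\ell))^{n-1}}\cdot\frac{\sk(s(\ell))^{n-1}}{e^{-f(y)}\det A(\ell)}
=e^{h(t\ell)-h(\ell)}.
\end{equation}

(i) Here $E\geq0$, so by (\ref{eq:identity}) the function $h$ is non-increasing as long as $s<C_{\kappa}$. If $s(r_{0})=C_{\kappa}$ for some $r_{0}\leq\ell$, then $u(r_{0})=0<\det A(r_{0})$. This forces $h(r)\to\infty$ as $r\uparrow r_{0}$, which is impossible. Hence $s(\ell)<C_{\kappa}$, and (\ref{eq:ratio}) is at least $1$.

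(ii) Let $\gamma$ start from a unit vector at which (\ref{eq:curv}) fails, so that $E(0)<0$. Since $B=O(r)$, we can take $\ell>0$ so small that $(\gamma(0),\gamma(\ell))\in\Omega$, $s(\ell)<C_{\kappa}$, and $|B|^{2}+E<0$ on $(0,\ell]$. Then $h'>0$ on $(0,\ell]$ by (\ref{eq:identity}), and (\ref{eq:ratio}) is less than $1$.
\end{proof}

\subsection{The Jacobian inequality}

We return to $n\times n$ matrices along $\gamma_{xy}:[0,1]\to M$. The idea is to express $P$ and $Q$ through $G$ by reduction of order.

\begin{proof}[Proof of Proposition \ref{prop:jacobian}]
Put
\[
S(t):=\int_{0}^{t}(G^{T}G)^{-1}\,d\xi,\qquad \Lambda(t):=S(t)\,S(1)^{-1}.
\]
We have $(GS)'=G'S+(G^{T})^{-1}$. By (\ref{eq:symmetric}),
\[
(GS)''=G''S+\bigl(G'G^{-1}-(G'G^{-1})^{T}\bigr)(G^{T})^{-1}=-R\,GS.
\]
So $G\Lambda$ and $G(I-\Lambda)$ are Jacobi matrices. Comparing values at $0$ and $1$, we obtain
\[
G(t)\,\Lambda(t)=P(t)\,G(1),\qquad G(t)\,(I-\Lambda(t))=Q(t).
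\]
Take determinants and use (\ref{eq:V}) and (\ref{eq:Vreverse}). The weights cancel, leaving
\[
\det\Lambda(t)=t^{n}\,V_{t}(x,y)\,\frac{J_{1}}{J_{t}},\qquad
\det(I-\Lambda(t))=(1-t)^{n}\,V_{1-t}(y,x)\,\frac{J_{0}}{J_{t}}.
\]
For $t\in(0,1)$ we have $0<S(t)<S(1)$ as symmetric matrices. Since $\Lambda(t)$ is similar to $S(1)^{-1/2}S(t)S(1)^{-1/2}$, its eigenvalues $\lambda_{1},\dots,\lambda_{n}$ lie in $(0,1)$. The arithmetic-geometric mean inequality gives
\[
\bigl(\det(I-\Lambda(t))\bigr)^{\frac1n}+\bigl(\det\Lambda(t)\bigr)^{\frac1n}
\leq\frac1n\sum_{i=1}^{n}(1-\lambda_{i})+\frac1n\sum_{i=1}^{n}\lambda_{i}=1.
\]
Multiplying by $J_{t}^{1/n}$ finishes the proof.
\end{proof}

\section{Displacement convexity}\label{sec:convexity}

Each part of Proposition \ref{prop:comparison} now yields one direction of Theorem \ref{thm:main}.

\subsection{Curvature bounds imply displacement convexity}

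\begin{prop}\label{prop:forward}
Condition \textup{(\ref{eq:curv})} implies the $\kappa$-twisted curvature bound.
\end{prop}

\begin{proof}
Let $\mu_{0},\mu_{1}\in P^{ac}_{2}(M)$ have disjoint supports. We use the notation of Theorem \ref{thm:OT}, fix $t\in(0,1)$, and write $y:=F_{1}(x)$. For $\mu_{0}$-almost every $x$ we have $x\neq y$, so by Theorem \ref{thm:OT}(a) the pair $(x,y)$ lies in $\Omega$ and Proposition \ref{prop:jacobian} applies to $G(t)=(dF_{t})_{x}$. By Theorem \ref{thm:OT}(b),
\[
J_{0}=1,\qquad J_{t}=\frac{\rho_{0}(x)}{\rho_{t}(F_{t}(x))},\qquad J_{1}=\frac{\rho_{0}(x)}{\rho_{1}(y)}.
\]
Together with Proposition \ref{prop:comparison}(i), this gives
\[
\rho_{t}(F_{t}(x))^{-\frac1n}\geq(1-t)\left(\frac{\beta_{1-t}(y,x)}{\rho_{0}(x)}\right)^{\frac1n}+t\left(\frac{\beta_{t}(x,y)}{\rho_{1}(y)}\right)^{\frac1n}.
\]

Let $U\in\mathcal{DC}$. Since $U$ is convex and $U(0)=0$, the quotient $U(r)/r$ is non-decreasing. Hence the convex function $\varphi_{U}$ is non-increasing. Applying it to the last inequality, we get
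\begin{align*}
\frac{U(\rho_{t}(F_{t}(x)))}{\rho_{t}(F_{t}(x))}\leq(1-t)\,&U\left(\frac{\rho_{0}(x)}{\beta_{1-t}(y,x)}\right)\frac{\beta_{1-t}(y,x)}{\rho_{0}(x)}\\
+\,t\,&U\left(\frac{\rho_{1}(y)}{\beta_{t}(x,y)}\right)\frac{\beta_{t}(x,y)}{\rho_{1}(y)}.
\end{align*}
Integrate with respect to $\mu_{0}$. As $\mu_{t}=(F_{t})_{\#}\mu_{0}$ and $\pi=(F_{0}\times F_{1})_{\#}\mu_{0}$, the result is (\ref{eq:twisted}).
\end{proof}

\begin{rem}
The disjointness of the supports was used only to exclude $x=y$. Along a constant geodesic, the proof of Proposition \ref{prop:jacobian} is valid with $P(t)=tI$, $Q(t)=(1-t)I$ and $V_{t}=1$. So with the convention $\beta_{t}(x,x):=1$ of \cite{KS}, the same argument gives (\ref{eq:twisted}) for all $\mu_{0},\mu_{1}\in P^{ac}_{2}(M)$.
\end{rem}

\subsection{Displacement convexity implies curvature bounds}

\begin{prop}\label{prop:converse}
The $\kappa$-relaxed twisted curvature bound implies \textup{(\ref{eq:curv})}.
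\end{prop}

\begin{proof}
Suppose that the relaxed bound holds and (\ref{eq:curv}) fails. By Proposition \ref{prop:comparison}(ii) and continuity, there are a number $b>0$, a closed ball $X$ with center $x_{0}$, and a closed ball $Y$, both of positive radius, such that
\begin{equation}\label{eq:gap}
X\times Y\subset\Omega,\qquad V_{1/2}<b<\beta_{1/2}<\infty\quad\text{on } X\times Y.
\end{equation}
In particular, $X$ and $Y$ are disjoint. For small $\delta\geq0$, let $X_{\delta}\subset X$ be the closed ball of radius $\delta$ about $x_{0}$, and put
\[
Z_{\delta}:=\{\gamma_{xy}(1/2)\mid x\in X_{\delta},\ y\in Y\}.
\]

For $\delta>0$, let $\mu_{0}$ and $\mu_{1}$ be the normalized restrictions of $m$ to $X_{\delta}$ and $Y$. By Theorem \ref{thm:OT}, the measure $\mu_{1/2}=\rho_{1/2}\,m$ is concentrated on $Z_{\delta}$. For $U=H$ and $t=1/2$, the inequality (\ref{eq:twisted}) reads
\[
\int_{M}\rho_{1/2}^{1-\frac1n}\,dm\geq\frac12\int_{M\times M}\left[\left(\frac{\beta_{1/2}(y,x)}{\rho_{0}(x)}\right)^{\frac1n}+\left(\frac{\beta_{1/2}(x,y)}{\rho_{1}(y)}\right)^{\frac1n}\right]d\pi(x,y).
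\]
The left hand side is at most $m(Z_{\delta})^{1/n}$ by the H\"older inequality. On the right we discard the first term, and use (\ref{eq:gap}) and $\rho_{1}=1/m(Y)$ in the second. This gives
\[
m(Z_{\delta})\geq 2^{-n}\,b\,m(Y).
\]
The midpoint map is continuous on the compact set $X\times Y$, so the sets $Z_{\delta}$ are compact and decrease to $Z_{0}$ as $\delta\downarrow0$. Hence $m(Z_{0})\geq2^{-n}\,b\,m(Y)$.

On the other hand, $Z_{0}$ is the image of $Y$ under $y\mapsto\gamma_{x_{0}y}(1/2)$. By (\ref{eq:V}) and (\ref{eq:gap}),
\[
m(Z_{0})=2^{-n}\int_{Y}V_{1/2}(x_{0},y)\,dm(y)<2^{-n}\,b\,m(Y),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:forward} shows that (1) implies (2). Since $H\in\mathcal{DC}$, (2) implies (3). Proposition \ref{prop:converse} shows that (3) implies (1).
\end{proof}

\end{document}
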